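\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\title{Characterization and determination of Boolean models with convex grains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hug and Weil proved that the densities of mixed volumes of a stationary Boolean model with convex grains determine its intensity. This presupposes that the observed random set is such a model, and it yields only averages over the grain distribution. We address both points.

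Our main result classifies the stationary random closed sets in $\R^d$, $d\ge2$, which have the semi-Markov property. Matheron (1975) did this under the assumption of infinite divisibility. We show that the assumption holds automatically, apart from independent families of parallel slabs. In particular, a stationary semi-Markov set without lines is a Boolean model with convex grains, and a stationary and isotropic semi-Markov set is infinitely divisible. We then prove that, for $d\ge3$, most Boolean models with bounded grains are determined completely by their densities of mixed volumes. In the plane this is false.
\end{abstract}

\section{Introduction}

Let $Z$ be a stationary random closed set in $\R^d$, $d\ge2$. Its distribution is encoded in the {\it avoidance functional}
$$
Q(C)=\PP(Z\cap C=\emptyset),\qquad C\subset\R^d\text{ compact}.
$$
We call $Z$ a {\it Boolean model with convex grains} if it is distributed like the union set of a stationary Poisson process on the space $\cK^d$ of convex bodies (non-empty compact convex sets). Such a process has an intensity $\gamma$ and a grain distribution $\Q$, which lives on the set $\cK^d_0$ of bodies with Steiner point $o$, and
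\begin{equation}\label{boolean}
-\log Q(C)=\gamma\int_{\cK^d_0}V_d(K+(-C))\,\Q(dK).
\end{equation}
For convex $C$, the right side is a sum of mean mixed volumes. Our general references are \cite{SW} for stochastic geometry and \cite{S} for convex bodies.

Since only $Z$ can be observed, one wants to recover $\gamma$ and $\Q$ from it. Extending work of Weil \cite{W01}, Hug and Weil \cite[Theorem 1 and Section 5]{HW} showed the following. Among the models with
\begin{equation}\label{moment}
\int_{\cK^d_0}V_1(K)^{d-2}\,\Q(dK)<\infty,
\end{equation}
the densities $\overline V(Z[j],K[d-j])$, for $j=0,\dots,d$ and $K\in\cK^d$, determine $\gamma$ and the $\Q$-means of the support function, the area measures and the flag measures. Two questions remain. How can one tell from $Z$ that there is a Poisson process of convex grains behind it? And when do the densities determine $\Q$ itself? In \cite{HW} the second question is answered in some cases where the grains are known to be homothetic.

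For the first question there is a classical candidate, due to Matheron \cite{M72}, \cite[Chapter 5]{M75}. A compact set $D$ {\it separates} compact sets $C_1,C_2$ if it meets every segment $[x_1,x_2]$ with $x_i\in C_i$. The set $Z$ is {\it semi-Markov} if in this situation
\begin{equation}\label{SM}
Q(C_1\cup C_2\cup D)\,Q(D)=Q(C_1\cup D)\,Q(C_2\cup D).
\end{equation}
Thus two regions which cannot see each other past a vacant obstacle are conditionally independent. The union set of any Poisson process of closed convex sets is semi-Markov, because a convex set hitting $C_1$ and $C_2$ also hits $D$.

Matheron proved the converse for sets which are infinitely divisible with respect to unions. However, that assumption already says that $Z$ comes from a Poisson process, and \eqref{SM} then only supplies the convexity of the grains. The convexity criteria of Hug, Last and Weil \cite{HLW} also take the Poisson structure as given. On the real line, infinite divisibility does not follow from \eqref{SM}. There, as Matheron showed, the non-trivial stationary semi-Markov sets are the alternating renewal sets with exponential gaps, and the covered intervals may have any length distribution with finite mean. To our knowledge, the classification in higher dimensions has remained open.

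We show that the line is the only source of exceptions. A {\it layered set} with normal $u\ne o$ is a random set $\{x\in\R^d:\langle x,u\rangle\in Y\}$, where $Y$ is a stationary semi-Markov set in $\R$. We call $Z$ {\it proper} if $Z\neq\R^d$ almost surely. This is no real restriction, since conditioning on $Z\ne\R^d$ preserves \eqref{SM}. Poisson processes are assumed to have locally finite intensity measures, and we admit the zero measure.

\begin{theorem}\label{T1}
A proper stationary random closed set in $\R^d$, $d\ge2$, is semi-Markov if and only if it is distributed like a locally finite union
$$
Z_0\cup Z_1\cup Z_2\cup\dots
$$
of independent sets, where $Z_0$ is the union set of a stationary Poisson process of closed convex sets and $Z_1,Z_2,\dots$ are at most countably many layered sets with fixed, pairwise non-parallel normals.
\end{theorem}

No regularity, moment or mixing condition is imposed. The theorem answers the first question as follows.

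\begin{theorem}\label{T2}
Let $Z$ be a proper stationary random closed set in $\R^d$, $d\ge2$.
\begin{enumerate}
\item[\rm(a)] $Z$ is a Boolean model with convex grains if and only if it is semi-Markov and
$$\lim_{r\to\infty}\PP(Z\cap B^d=\emptyset\mid Z\cap rS^{d-1}=\emptyset)=\PP(Z\cap B^d=\emptyset).$$
\item[\rm(b)] If $Z$ is semi-Markov and almost surely contains no line, then it is a Boolean model with convex grains.
\item[\rm(c)] If $Z$ is semi-Markov, and if it is isotropic or almost surely contains no hyperplane, then it is distributed like the union set of a stationary Poisson process of closed convex sets. In particular, it is infinitely divisible.
\end{enumerate}
\end{theorem}

For a stationary set without lines, the identity \eqref{SM} therefore implies that $Z$ is locally polyconvex, that its densities of mixed volumes exist, and that they obey the formulas of \cite{W01,HW}.

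We turn to the second question. Let $P_1,\dots,P_N$ be $d$-dimensional simplicial polytopes. We say that they are in {\it general position} if no edge of one of them is parallel to a $2$-face of another, and any three edges of three different polytopes have linearly independent directions. For $d\ge3$ this holds after almost every choice of rotations of the $P_i$. Let $\mathcal P_R$ be the compact metrizable space of probability measures on $\{K\in\cK^d_0:K\subset RB^d\}$, with the weak topology.

\begin{theorem}\label{T3}
Let $d\ge3$, and let $Z$ be a Boolean model with intensity $\gamma>0$ and grain distribution $\Q$.
\begin{enumerate}
\item[\rm(a)] If $\Q$ is concentrated on finitely many simplicial polytopes in general position, then the densities of mixed volumes determine $(\gamma,\Q)$ among all stationary Boolean models with convex grains satisfying \eqref{moment}.
\item[\rm(b)] For each $R>0$ and all $\Q$ in a dense $G_\delta$ subset of $\mathcal P_R$, these densities determine $(\gamma,\Q)$ among all stationary Boolean models with uniformly bounded convex grains.
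\end{enumerate}
\end{theorem}

To prove Theorem \ref{T1}, we take the logarithm of the distribution of $Z$ with respect to the convolution induced by unions. Harmonic analysis on this semigroup is classical \cite{BCR,M75}, and signed L\'evy measures are familiar for sums \cite{LPS}. The difficulty is that the logarithm is a priori neither countably additive nor non-negative. Both problems are resolved by a geometric observation: a minimum of generically shifted convex functions is convex only if it equals one of them. In a tube, this bounds the total variation of the logarithm, which can then be constructed by a continuity argument. It also shows that the negative part is dominated by a measure under which the lower and the upper boundary of a grain are independent. Such boundaries fit together only for slabs with one of countably many normals.

Section 2 collects the tools. Section 3 treats the part of $Z$ in a tube, and in Section 4 we pass to the whole space and prove Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section 5, independently of Sections 2--4. The remarks in Section 6 show that our assumptions are needed.

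\section{Background information}

We write $B^d$ for the unit ball and $S^{d-1}$ for the unit sphere. Until Theorem \ref{T1} is proved, $Z$ is a proper stationary semi-Markov set. A compact set is {\it free} if it misses $Z$. Avoidance events form a generating $\pi$-system. Hence, if $D$ separates $C_1$ and $C_2$, then $Z\cap C_1$ and $Z\cap C_2$ are conditionally independent given that $D$ is free.

If $K,L,K\cup L\in\cK^d$, then $K\cap L$ separates $K$ and $L$, so that
$$Q(K\cup L)\,Q(K\cap L)=Q(K)\,Q(L).$$
Since $Z$ is closed and proper, $Q$ is positive on some cube. Doubling the edges one at a time, we see that $Q$ is positive on all compact sets. We put
$$
\psi(C):=-\log Q(C),\qquad \psi(C\mid D):=\psi(C\cup D)-\psi(D).
$$

Let $W$ be compact. The finite signed Borel measures on the space of closed subsets of $W$ form a commutative Banach algebra. The norm is the total variation, the product $\mu*\nu$ is the image of $\mu\otimes\nu$ under $(A,A')\mapsto A\cup A'$, and the unit is $\delta_\emptyset$. Restriction to the sets $A\subset G$, for a fixed locally closed set $G$, is an algebra homomorphism. The transform
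$$\hat\mu(C):=\mu(\{A:A\cap C=\emptyset\}),\qquad C\text{ compact},$$
is multiplicative and determines $\mu$. We call $\Theta$ a {\it logarithm} of $\mu$ if $\mu=\exp\Theta=\sum_{n\ge0}\Theta^{*n}/n!$. This is equivalent to $\hat\Theta=\log\hat\mu$, so a logarithm is unique. If $\mu=\exp\Theta$ and $\varepsilon:=\e^{\|\Theta\|}\|\nu-\mu\|<1$, then the logarithmic series for $\nu*\exp(-\Theta)$ converges. Thus $\nu$ has a logarithm, and
\begin{equation}\label{log}
\|\log\nu-\Theta\|\le\varepsilon/(1-\varepsilon).
\end{equation}

A {\it renewal sequence} satisfies $p_0=1$ and $p_n=\sum_{k=1}^nf_kp_{n-k}$ with $f_k\ge0$ and $\sum_kf_k\le1$. The following fact is taken from Kingman's theory \cite{K}.

\begin{prop}\label{renewal}
Let $p:[0,\infty)\to(0,1]$ satisfy $p(s+t)\ge p(s)p(t)$ and $p(t)\to1$ as $t\to0$. If $(p(nh))_{n\ge0}$ is a renewal sequence for each $h>0$, then $p(t)$ converges as $t\to\infty$.
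\end{prop}

\begin{proof}
For $h=1/k$, the sequence $p(nh)$ converges by the renewal theorem, and the limit does not depend on $k\in\N$. For $nh\le t\le(n+1)h$ we have $p(nh)p(t-nh)\le p(t)\le p((n+1)h)/p((n+1)h-t)$. Let $t\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{prop}\label{free}
For almost every $v\in\R^d$ and every $K\in\cK^d$, almost surely $K+nv$ is free for infinitely many positive and infinitely many negative integers $n$.
\end{prop}

\begin{proof}
We begin with an argument of Pugh and Shub \cite{PS}. The translations act as a strongly continuous unitary group on the separable space of square integrable functions of $Z$. By Fubini's theorem, for almost every $v$ its spectral measure vanishes on $\{\xi\ne o:\langle\xi,v\rangle\in2\pi\mathbb Z\}$. Call such $v$ good. For good $v$, an event invariant under translation by $v$ belongs, up to a null set, to the $\sigma$-field $\mathcal I$ of translation invariant events. By the ergodic theorem, the event that $K+nv$ is free for infinitely many $n>0$ then agrees almost surely with
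$$\Omega(K):=\{\PP(K\text{ is free}\mid\mathcal I)>0\}.$$
The same is true for $n<0$.

The body $K+nv$ separates $K+[n-k,n]v$ from $K+[n,n+1]v$, for all $k$. Given the part of $Z$ in $K+(-\infty,n]v$, the probability that $K+[n,n+1]v$ is free is therefore $c\,{\bf 1}\{K+nv\text{ is free}\}$, with a constant $c>0$. L\'evy's conditional Borel--Cantelli lemma yields $\Omega(K)=\Omega(K+[o,v])$ almost surely. Apply this repeatedly with $d$ linearly independent good vectors. Since $\Omega(K)$ is monotone and translation invariant in $K$, we get $\Omega(K)=\Omega(\{o\})$ almost surely, for every $K$. Outside $\Omega(\{o\})$, almost surely $Z$ contains all rational points, hence $Z=\R^d$. This has probability zero.
\end{proof}

We choose coordinates $(y,t)\in\R^{d-1}\times\R$ such that $v=(o,1)$ has the property in Proposition \ref{free}, and write $\pi(y,t)=y$. For a closed ball $B\subset\R^{d-1}$ of positive radius, $T_B:=B\times\R$ is the {\it tube} over $B$, and the sets $B_t:=B\times\{t\}$ are its {\it walls}.

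\begin{prop}\label{walls}
Let $W\subset T_B$ be compact. As $a\to-\infty$ and $b\to\infty$, the conditional distribution of $Z\cap W$, given that $B_a\cup B_b$ is free, converges in total variation to the distribution of $Z\cap W$.
\end{prop}

\begin{proof}
Let $A_t$ be the event that $B_t$ is free. Given $A_t$, the parts of $Z\cap T_B$ below and above $B_t$ are independent. Since $Z$ is closed, $p(t):=\PP(A_t\mid A_0)=\PP(A_{-t}\mid A_0)$ tends to $1$ as $t\to0$. So Proposition \ref{renewal} applies to $p$.

Suppose $W\subset B\times[-n,n]$. Let $\sigma$ be the largest integer $\le-n$, and $\tau$ the smallest integer $\ge n$, whose wall is free. They exist by Proposition \ref{free}. Uniformly over events $A$ depending on $Z\cap W$,
\begin{align*}
\PP(A\cap A_a\cap A_b)&=\E\big[{\bf 1}_A\,p(\sigma-a)p(b-\tau);\,a\le\sigma,\ \tau\le b\big]+o(1)\\
&=p(\infty)^2\,\PP(A)+o(1).
\end{align*}
Similarly $\PP(A_b)\to p(\infty)$, so that $p(\infty)=Q(B_0)>0$.
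\end{proof}

\section{The case of a tube}

For a non-empty compact set $A$, put $A\up:=A+[0,\infty)v$ and $A\dn:=A+(-\infty,0]v$. Both operations commute with unions, and a convex body satisfies $K=K\up\cap K\dn$.

\begin{prop}\label{generic}
Let $K_1,\dots,K_n\in\cK^d$. For almost all $(t_1,\dots,t_n)\in\R^n$, the union of the sets $K_i\up+t_iv$ is either not convex or equal to exactly one of them.
\end{prop}

\begin{proof}
The set $K_i\up$ is the epigraph of a lower semicontinuous convex function $f_i$ with domain $\pi K_i$. We may assume that $D:=\bigcup_i\pi K_i$ is convex and has more than one point. Let $S$ be a countable dense subset of its relative interior.

Consider a line through two points of $S$, and indices $i\ne j$. On this line there are only countably many points where $f_i$ and $f_j$ are finite but not both differentiable. Moreover, the values which a real function of one variable takes at zeros of its derivative form a null set. We exclude all $(t_1,\dots,t_n)$ for which $t_i-t_j$ is a value of $f_j-f_i$ at a point of either kind, for some such line and some $i\ne j$. This removes a null set.

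Now suppose that $f:=\min_i(f_i+t_i)$ is convex, and let $I$ be a segment with distinct endpoints in $S$. The sets $I_i:=\{y\in I:f_i(y)+t_i=f(y)\}$ are closed and cover $I$. They are also disjoint. Indeed, if $f_i$ and $f_j$ are differentiable along $I$ at a point of $I_i\cap I_j$, then both derivatives equal a given subgradient of $f$. Hence every point of $I_i\cap I_j$ is of one of the excluded kinds. As $I$ is connected, $I=I_i$ for exactly one $i$, and this index is the same for all $I$. Thus $f=f_i+t_i$ on $S$. It follows that $\pi K_i=D$, and by convexity and lower semicontinuity $f=f_i+t_i$ everywhere.
\end{proof}

Fix a ball $B$. Let $\cC(a,b)=\cC_B(a,b)$ be the family of compact subsets of $B\times(a,b)$, including $\emptyset$. With $W=B\times[a,b]$, define
\begin{equation}\label{m}
m_{a,b}:=\frac{\PP(Z\cap W\in\cdot\,,\ B_a\cup B_b\text{ is free})}{Q(W)} .
\end{equation}
This is a finite measure on $\cC(a,b)$ with $m_{a,b}(\{\emptyset\})=1$, and
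$$\log\hat m_{a,b}(C)=\psi(W)-\psi(C\cup B_a\cup B_b),\qquad C\subset W.$$
If $a\le a'<b'\le b$, then \eqref{SM}, applied with $D=B_{a'}$ and with $D=B_{b'}$, shows that $m_{a',b'}$ is the restriction of $m_{a,b}$ to $\cC(a',b')$. The family $(m_{a,b})$ is invariant under vertical translations.

Let $m\up_{a,b}$ be the image under $A\mapsto A\up$ of the restriction of $m_{a,b}$ to the non-empty sets $A$ for which $A\up$ is convex. Define $m\dn_{a,b}$ in the same way.

\begin{prop}\label{tube}
The measure $m_{a,b}$ has a logarithm $\Theta$, which is concentrated on the convex bodies in $\cC(a,b)$ and has the following properties.
\begin{enumerate}
\item[\rm(i)] For compact $C$, the restriction of $\Theta$ to the sets missing $C$ has non-negative images under $K\mapsto K\up$ and under $K\mapsto K\dn$.
\item[\rm(ii)] The image of the negative part $\Theta^-$ under $K\mapsto(K\up,K\dn)$ is at most $m\up_{a,b}\otimes m\dn_{a,b}$.
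\end{enumerate}
\end{prop}

\begin{proof}
We first assume that $m=m_{a,b}$ has a logarithm $\Theta$, and derive its properties together with a bound for its norm. By uniqueness, $\Theta$ is concentrated on $\cC(a,b)\setminus\{\emptyset\}$, and its restriction to $\cC(a',b')$ is the logarithm of $m_{a',b'}$.

Let $D$ separate $C_1$ and $C_2$, all three being subsets of $W$. For compact $C\subset W$, the set $D':=D\cup C\cup B_a\cup B_b$ also separates them. By inclusion and exclusion, the $\Theta$-measure of the sets which hit $C_1$ and $C_2$ and miss $D\cup C$ is
$$
\psi(C_1\cup D')+\psi(C_2\cup D')-\psi(D')-\psi(C_1\cup C_2\cup D')=0.
$$
As $C$ is arbitrary, the restriction of $\Theta$ to the sets which hit $C_1,C_2$ and miss $D$ has transform zero, so it vanishes. Every non-convex set belongs to such a family, with $C_1,C_2,D$ intersections of $W$ with rational balls. Hence $\Theta$ is concentrated on convex bodies.

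Next, for $|\Theta|^{\otimes n}$-almost all $(K_1,\dots,K_n)$ and $A=K_1\cup\dots\cup K_n$, we claim that
\begin{equation}\label{indicator}
{\bf 1}\{A\up\text{ is convex}\}=\sum_{i=1}^n{\bf 1}\{K_j\subset K_i\up\text{ for all }j\},
\end{equation}
and likewise for $A\dn$. Let $\mathcal N$ be the set of exceptions in $\cC(a+\varepsilon,b-\varepsilon)^n$. Its measure does not change if the $n$ components are shifted vertically by $t_1,\dots,t_n\in(-\varepsilon,\varepsilon)$. Averaging over these shifts and using Proposition \ref{generic}, we find that $\mathcal N$ is a null set.

Put $M(G):=m(\{A:A\subset G\})=\exp\Theta(\{K:K\subset G\})$, and note that $M(G)\ge1$. We insert \eqref{indicator} into $m=\sum_n\Theta^{*n}/n!$, as in the proof of the Mecke equation. This gives, as an identity of measures on convex sets $F$,
$$
m(A\up\in dF,\ A\subset G)=M(F\cap G)\,\Theta(K\up\in dF,\ K\subset G)
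$$
for every open or closed $G$. Consequently
\begin{equation}\label{one}
0\le\Theta(K\up\in dF,\ K\subset G)\le m\up(dF),
\end{equation}
and likewise for $K\dn$. This proves (i).

Now we insert the product of \eqref{indicator} and its counterpart for $A\dn$. The two distinguished indices are either equal or different. On pairs $(F,G)$ of convex sets we obtain
\begin{equation}\label{two}
\frac{m(A\up\in dF,\ A\dn\in dG)}{M(F\cap G)}=\Theta(K\up\in dF,\ K\dn\in dG)+\Xi(dF,dG),
\end{equation}
where
$$
\Xi:=\iint{\bf 1}\{(K\up,L\dn)\in\cdot\,,\ K\subset L\dn,\ L\subset K\up\}\,\Theta(dK)\,\Theta(dL).
$$
Let $\nu$ be the image of $|\Theta|$ under $K\mapsto K\up$, and disintegrate $\Theta=\int\theta_F\,\nu(dF)$ with a signed kernel $\theta_F$ carried by $\{K:K\up=F\}$. The function $\alpha(F,G):=\theta_F(\{K:K\subset G\})$ is jointly measurable. By \eqref{one}, for each $G$ it lies $\nu$-almost everywhere between $0$ and $dm\up/d\nu$. Define $\nu'$ and $\alpha'(F,G)$ in the same way from $L\mapsto L\dn$ and the condition $L\subset F$. Then $\Xi$ has density $\alpha\alpha'$ with respect to $\nu\otimes\nu'$, and Fubini's theorem gives
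$$0\le\Xi\le m\up\otimes m\dn.$$
The map $K\mapsto(K\up,K\dn)$ is injective on convex bodies. Therefore \eqref{two} implies (ii) and
\begin{equation}\label{apriori}
\|\Theta\|\le\|m\|+\|m\|^2 .
\end{equation}

It remains to prove existence. The path $t\mapsto m_{a,t}$, $a\le t\le b$, starts at $\delta_\emptyset$ and is continuous in norm. In fact, its jump at $t$ is the mass of the sets lying above $B_a$ whose highest point has height $t$. By vertical invariance this mass is non-decreasing in $t\in(a,\infty)$. It vanishes for all but countably many $t$, hence for all $t$. Put $c:=\|m_{a,b}\|+\|m_{a,b}\|^2$, and choose $a=t_0<\dots<t_k=b$ with $\|m_{a,t_{i+1}}-m_{a,t_i}\|<\e^{-c}$. If $m_{a,t_i}$ has a logarithm, its norm is at most $c$ by \eqref{apriori}. Then $m_{a,t_{i+1}}$ has a logarithm by \eqref{log}. Induction completes the proof.
\end{proof}

The logarithms for different $(a,b)$ are compatible, and we denote all of them by $\Theta^B$. Thus $\Theta^B$ has finite variation on each $\cC_B(a,b)$, and for compact $C\subset B\times[a,b]$,
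\begin{equation}\label{rep}
\psi(C\mid B_a\cup B_b)=\Theta^B(\{K\in\cC_B(a,b):K\cap C\ne\emptyset\}).
\end{equation}

\begin{prop}\label{full}
The negative part of $\Theta^B$ is concentrated on the bodies $K$ with $\pi K=B$.
\end{prop}

\begin{proof}
The sets $K\up$ and $K\dn$ have the same projection. By Proposition \ref{tube} (ii) and Fubini's theorem, it suffices to show that $m_{a,b}(\{A:\pi A=D\})=0$ for each convex body $D\subsetneq B$. This follows if $\PP(Y\cap B=D)=0$ for the stationary random closed set $Y:=\pi(Z\cap(\R^{d-1}\times[a,b]))$ in $\R^{d-1}$.

Choose an interior point $x$ of $B$ outside $D$, and let $y$ be the point of $D$ nearest to $x$. The convex hull of $y$ and a small ball around $x$ lies in $B$ and meets $D$ only in $y$. So if $Y\cap B=D$, then $y$ belongs to $Y$ but is not a density point of $Y$. By Lebesgue's density theorem and stationarity, this has probability zero.
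\end{proof}

\section{Proof of the general case}

The sets described in Theorem \ref{T1} are semi-Markov. Indeed, linear functionals preserve separation, so layered sets satisfy \eqref{SM}, and the avoidance functional of an independent union is a product. We prove the converse in four steps.

For $u\in\R^{d-1}$ put $\ell_u(y,t):=t-\langle u,y\rangle$. A {\it slab with slope $u$} is a set $\ell_u^{-1}(I)$, where $I$ is a compact interval, possibly a point. The {\it trace} of a set $K$ over $B$ is $K\cap T_B$. A slab is determined by any of its traces. Let $\cE(B,a,b)$ be the family of closed convex sets whose trace over $B$ is non-empty and contained in $B\times(a,b)$. By convexity, these are the closed convex sets which hit $B\times[a,b]$ and miss $B_a\cup B_b$.

\medskip\noindent
{\it Step 1: Negative mass occurs only on slabs with countably many slopes.}

Let $B\subset B'$ be balls and $a<b$. For large $L$, let $\Theta_L$ be the image under $K\mapsto K\cap T_B$ of the restriction of $\Theta^{B'}$ to $\cE(B,a,b)\cap\cC_{B'}(-L,L)$. Comparing transforms with the help of \eqref{rep}, we see that $\exp\Theta_L$ is the measure \eqref{m}, formed with the conditional distribution of $Z$ given that $B'_{-L}\cup B'_L$ is free. By Proposition \ref{walls} it converges in norm to $m_{a,b}$. Hence, by \eqref{log},
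\begin{equation}\label{consistent}
\Theta_L\to\Theta^B\quad\text{in total variation on }\cC_B(a,b),\text{ as }L\to\infty.
\end{equation}

By Proposition \ref{full}, the negative part of $\Theta^B$ is therefore concentrated on bodies which, for every large $n$, are traces of convex bodies with projection $nB^{d-1}$. For such a body, let $h(y)$ be the length of its vertical chord over $y\in B$. Then $h$ has non-negative concave extensions to arbitrarily large balls. This gives $h(y')\ge(1-\varepsilon)h(y)$ for all $y,y'\in B$ and $\varepsilon>0$, so $h$ is constant. The lower boundary is then both convex and concave, and the body is the trace of a slab.

Call $K\up$ {\it flat} over $B$ if it is the epigraph of an affine function on $B$, and similarly for $K\dn$. Let $U$ be the set of slopes $u$ such that the flat sets with slope $u$ have positive measure under $m\up_{-k,k}$, for some $k\in\N$ and some ball $nB^{d-1}$, $n\in\N$. This set is countable. A slab with slope in $U$ will be called a {\it $U$-slab}. The two boundaries of a slab have the same slope. So Proposition \ref{tube} (ii) shows that the negative part of $\Theta^B$ is concentrated on traces of $U$-slabs if $B=nB^{d-1}$. By \eqref{consistent}, the same holds for every ball $B$.

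\medskip\noindent
{\it Step 2: A representation in the whole space.}

Let $\mathcal N_B$ be the set of convex bodies in $T_B$ which are not traces of $U$-slabs. On $\mathcal N_B$ the measure $\Theta^B$ is non-negative. If $B\subset B'$, a body in $T_{B'}$ with trace in $\mathcal N_B$ belongs to $\mathcal N_{B'}$. By \eqref{consistent} and monotone convergence,
$$
\Theta^B(\mathcal A)=\Theta^{B'}(\{K:K\cap T_B\in\mathcal A\})\quad\text{for Borel sets }\mathcal A\subset\mathcal N_B.
$$
Apply Kolmogorov's extension theorem along the balls $nB^{d-1}$ to the finite measures lying over $\mathcal N_B\cap\cC_B(a,b)$. The extensions agree where they overlap. They define a $\sigma$-finite measure $\Lambda\ge0$ on the non-empty closed convex sets which have compact traces and are not $U$-slabs, such that
$$
\Theta^B(\mathcal A)=\Lambda(\{K:K\cap T_B\in\mathcal A\})\quad\text{for all $B$ and Borel sets }\mathcal A\subset\mathcal N_B.
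$$
Each of these convex sets has its trace in $\mathcal N_B$ for all large $B$. Hence the last property determines $\Lambda$, and so $\Lambda$ is translation invariant.

We claim that $\cE=\cE(B,a,b)$ has finite $\Lambda$-measure. The sets in $\cE$ with trace in $\mathcal N_B$ have finite measure. For $\Lambda$-almost every other $K\in\cE$, one of the sets $(K\cap T_{B'})\up$ and $(K\cap T_{B'})\dn$ fails to be flat over $B'$ for all large $B'$, since otherwise $K$ is a $U$-slab. Now a convex body $K$ missing $B_a\cup B_b$ lies in $\cE$ if and only if $K\up$ hits $B_b$ and misses $B_a$. By Proposition \ref{tube} (i), the restriction of $\Theta^{B'}$ to $\cE\cap\cC_{B'}(-L,L)$ thus has a non-negative image under $K\mapsto K\up$. Therefore
$$
\Theta^{B'}(\{K\in\cE\cap\cC_{B'}(-L,L):K\up\text{ is not flat over }B'\})\le\Theta_L(\cC_B(a,b)).
$$
The bodies on the left belong to $\mathcal N_{B'}$. The right side tends to $\Theta^B(\cC_B(a,b))$, which does not depend on $B'$. The same argument applies to $K\dn$. Letting $L\to\infty$ and then $B'\uparrow\R^{d-1}$ proves the claim.

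We may now subtract from $\Theta^B$ the image of $\Lambda$ under the trace map. The difference is concentrated on traces of $U$-slabs. Viewed as a signed measure on slabs, it does not depend on $B$, because both terms satisfy \eqref{consistent}. Its part with slope $u$ corresponds to a translation invariant signed measure $\vartheta_u$ on the compact intervals of $\R$, which has finite variation on the subintervals of any bounded interval. With $\cE=\cE(B,a,b)$, equation \eqref{rep} becomes
\begin{align}\label{global}
\psi(C\mid B_a\cup B_b)={}&\Lambda(\{K\in\cE:K\cap C\ne\emptyset\})\\
&+\sum_{u\in U}\vartheta_u(\{I:\ell_u^{-1}(I)\in\cE,\ I\cap\ell_u(C)\ne\emptyset\}),\nonumber
\end{align}
and the total variations on $\cE$ of the measures on the right have a finite sum.

\medskip\noindent
{\it Step 3: Each $\vartheta_u$ generates a non-negative measure.}

Fix $u\in U$. For a bounded open interval $O$, let $\mu_O$ be the exponential of the restriction of $\vartheta_u$ to the intervals $I\subset O$. Its total mass is $r(|O|)$, where
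$$r(t):=\exp\vartheta_u(\{I:I\subset(0,t)\}).$$
We show that $\mu_O\ge0$.

Put $G:=\ell_u^{-1}(O)$ and $D_B:=T_B\cap\partial G$. Let $C\subset G\cap T_B$ be compact. For distant walls, $D_B$ separates $C$ from $B_a\cup B_b$, so that $\psi(C\mid D_B)=\psi(C\mid D_B\cup B_a\cup B_b)$. By \eqref{global}, this is the total signed mass of the convex sets which hit $C$ and miss $D_B$. As $B\uparrow\R^{d-1}$, this family decreases to the family of convex sets in $G$ which hit $C$. The latter contains no slabs with slopes other than $u$. Dominated convergence gives
\begin{equation}\label{layer}
\lim_{B\uparrow\R^{d-1}}\PP(C\text{ is free}\mid D_B\text{ is free})=\PP(Z'\cap C=\emptyset)\,\frac{\hat\mu_O(\ell_u(C))}{r(|O|)}.
\end{equation}
Here $Z'$ is the union set of a Poisson process whose intensity measure $\Lambda'$ is the restriction of $\Lambda$ to the sets in $G$. By Step 2, $\Lambda'$ is locally finite.

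Let $\rho$ be the image of the product of the distribution of $Z'$ and $\mu_O/r(|O|)$ under $(A,J)\mapsto A\cup\ell_u^{-1}(J)$. This is a finite signed measure on the closed subsets of $G$, and its transform is the right side of \eqref{layer}. Being a limit of avoidance functionals, this transform assigns non-negative mass to each event of missing one compact set and hitting finitely many others. These events form a generating semi-algebra, hence $\rho\ge0$. Suppose we know that almost surely $Z'$ contains no hyperplane $\ell_u^{-1}(s)$. Then $\mu_O/r(|O|)$ is the image of $\rho$ under $A\mapsto\{s:\ell_u^{-1}(s)\subset A\}$, and $\mu_O\ge0$ follows.

To verify the assumption, let $w\in H:=\ell_u^{-1}(0)$. Among the sets $K$ with $K+w\subset K$, those hitting a compact set $C$ also hit $C+w$, and the two families have the same finite $\Lambda'$-measure. Letting $C$ run through the rational balls, we see that $K+w\subset K$ implies $K+w=K$ for $\Lambda'$-almost all $K$. If $K\subset G$ is not a slab, the vectors $w\in H$ with $K+w=K$ form a proper subspace of $H$. By Fubini's theorem we can choose $w\in H$ such that $K+w\not\subset K$ for $\Lambda'$-almost all $K$.

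Let $C\subset G$ be compact. A closed convex set which hits infinitely many of the sets $C+nw$, $n\in\N$, satisfies $K+w\subset K$. Hence the $\Lambda'$-measure of the sets hitting both $C$ and $C+nw$ tends to $0$. The events $\{Z'\cap(C+nw)=\emptyset\}$ thus form a stationary sequence with positive probability and with correlations tending to $0$. By the weak law of large numbers, almost surely one of them occurs. Then $Z'$ contains no hyperplane $\ell_u^{-1}(s)$ with $s\in\ell_u(C)$. Countably many choices of $C$ exhaust $O$.

\medskip\noindent
{\it Step 4: Removal of the walls.}

Let $B=nB^{d-1}$. The slab $\ell_u^{-1}(I)$ lies in $\cE(B,a,b)$ if and only if
$$I\subset O=(a',b'):=(a+n\|u\|,\ b-n\|u\|).$$
The term with index $u$ in \eqref{global} is therefore $-\log Q_u^{a,b}(\ell_u(C))$, where $Q_u^{a,b}$ is the avoidance functional of the probability measure $\mu_O/r(|O|)$. If $O$ is empty, the term is zero. In particular, all terms in \eqref{global} are non-negative. By Proposition \ref{walls}, their sum tends to $\psi(C)$ as $a\to-\infty$ and $b\to\infty$.

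Fix $u$ again. The restriction of $\mu_{(0,s+t)}$ to the sets missing the point $s$ is $\mu_{(0,s)}*\mu_{(s,s+t)}$. Since $\mu_O\ge0$ and $\mu_O(\{\emptyset\})=1$, we get $r\ge1$ and $r(s)r(t)\le r(s+t)$. On the other hand, \eqref{global} with $C=\{o\}$ yields a constant $c>0$ such that $r(s)r(t)\ge c\,r(s+t)$ for all large $s,t$. By Fekete's lemma, $\lambda_u:=\lim_{t\to\infty}t^{-1}\log r(t)$ exists and is finite, and
$$p_u(t):=\e^{-\lambda_ut}r(t)$$
satisfies $p_u\le1$ everywhere and $p_u(t)\ge c$ for large $t$. Also $p_u(t)\to1$ as $t\to0$.

For $h>0$, let $f_k\ge0$ be the $\mu_{(0,kh)}$-measure of the sets containing $h,2h,\dots,(k-1)h$. Decomposing according to the first multiple of $h$ which is missed, we obtain
$$p_u(jh)=\sum_{k=1}^j\e^{-\lambda_ukh}f_k\,p_u((j-k)h).$$
Since $p_u$ is bounded, generating functions show that $\sum_k\e^{-\lambda_ukh}f_k\le1$. By Proposition \ref{renewal}, $p_u(t)$ tends to a limit $q_u>0$.

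For a non-empty compact set $J\subset[a',b']$ with convex hull $[\alpha,\beta]$, we have
\begin{equation}\label{bridge}
Q_u^{a,b}(J)=\frac{p_u(\alpha-a')\,p_u(b'-\beta)}{p_u(b'-a')}\,
\e^{-\lambda_u(\beta-\alpha)}\exp\vartheta_u(\{I:I\subset[\alpha,\beta]\setminus J\}).
\end{equation}
The first factor tends to $q_u$, uniformly for $J$ in a bounded interval. By Choquet's theorem, the limit $Q_u$ of $Q_u^{a,b}$ is the avoidance functional of a random closed set $Y_u\subset\R$. This set is stationary by \eqref{bridge}. It is semi-Markov because $\vartheta_u$ is carried by intervals. Moreover,
$$
Q_u([0,t])=q_u\e^{-\lambda_ut},\qquad Q_u(\{0,t\})=q_up_u(t).
$$

Finally, we pass to the limit in \eqref{global}. Let $C\ne\emptyset$, and let $w_u$ be the diameter of $\ell_u(C)$. Fatou's lemma, applied to the convex hull of $C$, gives
$$\sum_{u\in U}(\lambda_uw_u-\log q_u)<\infty.$$
By monotonicity and \eqref{bridge}, the term with index $u$ in \eqref{global} is at most $\lambda_uw_u-2\log\inf_tp_u(t)$, for all $a,b$. These bounds are finite. They are summable, since $q_up_u(t)=Q_u(\{0,t\})\ge2q_u-1$. The first term in \eqref{global} converges monotonically. We conclude that
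\begin{equation}\label{final}
\psi(C)=\Lambda(\{K:K\cap C\ne\emptyset\})-\sum_{u\in U}\log Q_u(\ell_u(C)).
\end{equation}
In particular, $\Lambda$ is locally finite. Take a Poisson process with intensity measure $\Lambda$ and the layered sets $\ell_u^{-1}(Y_u)$, all independent. By \eqref{final} and the Borel--Cantelli lemma, their union is locally finite, and its avoidance functional is $Q$. This proves Theorem \ref{T1}.\qed

\begin{proof}[Proof of Theorem \ref{T2}]
Boolean models with convex grains are semi-Markov, so we may use \eqref{final} throughout.

(a) Since $d\ge2$, we have $\ell_u(B^d)\subset\ell_u(rS^{d-1})$ for $r>1$. The layered sets therefore do not contribute to $\psi(B^d\mid rS^{d-1})$, and this quantity increases to the $\Lambda$-measure of the compact sets hitting $B^d$. By stationarity, the limit is $\psi(B^d)$ if and only if $\Lambda$ is concentrated on compact sets and all layered sets are empty. In this case $Z$ is a Boolean model. Conversely, the same computation with the intensity measure of a Boolean model gives the limit $\psi(B^d)$.

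(b) The layered sets are empty, and $\Lambda$ is concentrated on line-free sets. Such a set $K$ has a non-empty compact support set for some rational outer normal vector. Take the first such vector in a fixed enumeration, and let $z(K)$ be the Steiner point of the support set. Then $z(K+x)=z(K)+x$. The invariance of $\Lambda$ and Fubini's theorem give
$$
\int{\bf 1}\{z(K)\in[0,1]^d\}\,V_d(K+B^d)\,\Lambda(dK)=\Lambda(\{K:K\cap B^d\ne\emptyset\})<\infty.
$$
Hence $\Lambda$-almost all $K$ are bounded.

(c) A non-empty layered set contains a hyperplane with a fixed normal, which settles the second case. By Proposition \ref{free}, almost surely $Z$ contains no line parallel to $v$. If $Z$ is isotropic, this holds for every fixed direction, so again the layered sets are empty.
\end{proof}

\section{The grain distribution}

Let $h(K,\cdot)$ be the support function of $K$ and $S_2(K,\cdot)$ its second area measure. For a polytope $K$, the latter is a positive combination of the $(d-3)$-dimensional Hausdorff measures on the spherical normal cones of its $2$-faces \cite[Section 4.2]{S}. By the result of Hug and Weil quoted in the Introduction, Theorem \ref{T3} (a) follows from the next proposition. The use of triangular faces in its proof goes back to Shephard \cite{Sh}.

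\begin{prop}\label{mixture}
Let $d\ge3$, let $P_1,\dots,P_N\in\cK^d_0$ be simplicial polytopes in general position, and let $\Q=\sum_iw_i\delta_{P_i}$ with $w_i>0$ and $\sum_iw_i=1$. If a random body $K$ in $\cK^d_0$ satisfies
$$
\E\,h(K,\cdot)=\sum_iw_ih(P_i,\cdot),\qquad \E\,S_2(K,\cdot)=\sum_iw_iS_2(P_i,\cdot),
$$
then $K$ has distribution $\Q$.
\end{prop}

\begin{proof}
Put $P:=\sum_iw_iP_i$. By general position, each edge of $P$ is a translate of an edge of exactly one summand $w_iP_i$. Each $2$-face of $P$ is either a translate of a triangle of one summand or a parallelogram.

The function $h(P,\cdot)$ is additive on the normal cone of each vertex $z$ of $P$. Since $h(K,\cdot)$ is continuous and subadditive with mean $h(P,\cdot)$, it is almost surely additive there too. So on this cone it equals $\langle x_z,\cdot\rangle$ for some $x_z\in K$. For an edge $E=[z,z']$ of $P$, it follows that $x_z-x_{z'}=\tau(E)(z-z')$ with $\tau(E)\ge0$. These vectors sum to zero around each $2$-face. Hence $\tau$ takes equal values on the three edges of a triangle, and on opposite edges of a parallelogram.

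The edges of $P$ arising from a given edge $E$ of $P_i$ correspond to the cells of a polyhedral subdivision of the normal cone of $E$. Adjacent cells belong to parallel edges of a common $2$-face of $P$, which must be a parallelogram. Thus $\tau$ depends only on $E$. Every triangle of $P_i$ gives rise to a triangle of $P$, and any two edges of a polytope are connected by a chain of $2$-faces. So $\tau$ is constant on the edges arising from $P_i$. As all Steiner points are at $o$, we obtain
$$
K=\sum_it_iP_i\quad\text{with random }t_i\ge0,\qquad\E\,t_i=w_i.
$$

Let $i\ne j$. Again because edges are connected by chains of $2$-faces, $P_i+P_j$ has a $2$-face with edges from both summands. No $2$-face of any $P_k$ is parallel to it. Its spherical normal cone $\omega$ therefore satisfies $S_2(P_k,\omega)=0$ for all $k$, while $S_2(P_i+P_j,\omega)>0$. The expansion of $S_2(K,\cdot)$ into non-negative mixed area measures gives
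$$0=\E\,S_2(K,\omega)\ge\E[t_it_j]\,S_2(P_i+P_j,\omega).$$
Hence almost surely at most one $t_i$ is positive. The measures $S_2(P_i,\cdot)$ are mutually singular, so $\E\,t_i^2=w_i$. For $t:=\sum_it_i$ we find $\E\,t=\E\,t^2=1$, that is, $t=1$ almost surely. Thus $K=P_i$ with probability $w_i$.
\end{proof}

For part (b), fix a metric for weak convergence. For integers $R'\ge R$ and $n\ge1$, let $\mathcal A_{R',n}$ consist of those $\Q\in\mathcal P_R$ for which some $\Q'\in\mathcal P_{R'}$, at distance at least $1/n$ from $\Q$, has the same means of $h$ and $S_2$. These means depend continuously on the distribution, and $\mathcal P_{R'}$ is compact. Hence $\mathcal A_{R',n}$ is closed. It contains none of the distributions in Proposition \ref{mixture}. The latter are dense in $\mathcal P_R$, since finitely many convex bodies can be approximated by simplicial polytopes and then be brought into general position by small rotations. So the complement of $\bigcup_{R',n}\mathcal A_{R',n}$ is a dense $G_\delta$ set. Together with the result of Hug and Weil, this proves Theorem \ref{T3}.\qed

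\section{Remarks}

We close with examples which mark the limits of the three theorems.

\medskip\noindent
{\bf 1.} Layered sets cannot be omitted from Theorem \ref{T1}. Let $Y\subset\R$ be the stationary alternating renewal set with covered intervals of length $1$ and standard exponential gaps. Then $\PP(t\notin Y\mid0\notin Y)$ equals $\e^{-t}$ on $[0,1]$ and has right derivative $1-\e^{-1}>0$ at $t=1$. For the union set of a stationary Poisson process of convex sets, this function is non-increasing along every line.

\medskip\noindent
{\bf 2.} For convex bodies with convex union, \eqref{SM} says that $-\log Q$ is a valuation. Theorem \ref{T2} identifies this valuation with the mean \eqref{boolean} of mixed volumes. The valuation property alone is not sufficient. The edge set of a planar STIT tessellation contains no line, and on connected compact sets it has the avoidance functional of a Poisson line process \cite{NW}. It is not a Boolean model, because $-\log Q$ has no area term.

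\medskip\noindent
{\bf 3.} Stationarity is essential. Let $K_1,K_2$ be the two closed halves of a cube, and let $Z$ be uniformly distributed on $\{\emptyset,K_1,K_2\}$. Give the convex bodies $K_1$, $K_2$ and $K_1\cup K_2$ the masses $\log2$, $\log2$ and $\log(3/4)$. Then $-\log Q(C)$ is the total mass of the bodies hitting $C$. So $Z$ is semi-Markov, but one mass is negative, and $Z$ does not come from a Poisson process.

\medskip\noindent
{\bf 4.} In Theorem \ref{T3} some distributions must be excluded. If $E$ is a segment, every continuous translation invariant valuation of $K+\xi E$ is an affine function of $\xi\ge0$. The models with typical grain $K+\xi E$, bounded $\xi$ and $\E\,\xi=1$ therefore have the same densities of mixed volumes.

\medskip\noindent
{\bf 5.} Theorem \ref{T3} (b) fails for $d=2$. There the densities depend only on $\gamma$, the mean support function and the mean area. Suppose that $\Q\in\mathcal P_R$ has full support, as is the case on a dense $G_\delta$ set. Remove equal small masses near $RB^2$ and near $\frac12RB^2$, and let $M$ be the Minkowski mean of the removed part. The area of $M$ is close to $\frac9{16}\pi R^2$, whereas the mean area of the removed part is close to $\frac{10}{16}\pi R^2$. We can therefore replace this part by the law of $\xi M$, with $\E\,\xi=1$ and a suitable value of $\E\,\xi^2>1$, without changing the densities. There are infinitely many such bounded random variables $\xi\ge0$ with different laws.

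\end{document}
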